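\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\let\al=\alpha \let\pa=\partial \let\ep=\epsilon
\let\vt=\vartheta \let\vp=\varphi \let\La=\Lambda

\begin{document}
\title[The exact decay law near a sinusoidal shear]{The exact decay law for the linearized dissipative quasi-geostrophic equation near a sinusoidal shear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Zhao bounded the solution operator of the critical quasi-geostrophic equation, linearized at $e^{-\nu t}\sin y$, by $Ce^{-c\nu^{3/5}t}$. We find the true exponent, with its leading constant, at all times up to the diffusive scale. It grows like $\nu t^{5/3}$ until $t\sim\nu^{-3/4}$ and like $\nu^{1/2}t$ afterwards. The transition is given by the action of a complex Kepler-type orbit. The upper and lower bounds match, and the square torus is included. In the sub-critical case we find the order of the exponent at all these times, and its constant on both sides of the transition.
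\end{abstract}
\maketitle

\section{Introduction}
We consider the dissipative quasi-geostrophic (QG) equation
\[
\pa_t\Theta+\nu(-\Delta)^s\Theta+V\cdot\nabla\Theta=0,\qquad V=\nabla^\perp(-\Delta)^{-1/2}\Theta,
\]
on $\mathbb T_{2\pi\delta}\times\mathbb T_{2\pi}$, with $0<\delta\le1$ and $0<s\le1$. Its linearization at the solution $e^{-\nu t}\sin y$ is
\begin{equation}\label{lin}
\pa_t\theta+\nu(-\Delta)^s\theta+e^{-\nu t}\cos y\,\pa_x\big(1-(-\Delta)^{-1/2}\big)\theta=0 .
\end{equation}
Let $\mathcal P$ be the projection onto the modes $e^{i(\al x+ny)}$ with $\al\ne0$ and $\al^2+n^2>1$. For $\delta<1$, $\mathcal P\theta=\theta_{\neq}$ is $\theta$ minus its $x$-average. For $\delta=1$, $\mathcal P$ also removes $e^{\pm ix}$, which solve \eqref{lin} with purely diffusive decay. In both cases $\mathcal P\theta(t)$ depends only on $\mathcal P\theta(0)$. Our object is the $L^2$ norm of the operator
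\[
\cS(t):\mathcal P\theta(0)\mapsto\mathcal P\theta(t).
\]

\subsection{Historical comments}
Metastability of sinusoidal shears was first studied for the Navier--Stokes equations \cite{BW}. There the linearized flow decays at the rate $\nu^{1/2}$ \cite{IMM,WZ,WZZ}; see \cite{CJWZ} for the nonlinear problem. For passive scalars in shear flows, the optimal constant in the rate was recently identified in \cite{ABM}.

For \eqref{lin}, Li and Zhao \cite{LZ} used hypocoercivity to prove that, for $\delta<1$ and $t\le c\nu^{-1}$,
\begin{equation}\label{LZ}
\|\cS(t)\|\le Ce^{-c\nu^{3/5}t}\quad(s=\tfrac12),\qquad \|\cS(t)\|\le Ce^{-c\nu^{3/7}t}\quad(s=1).
\end{equation}
These rates exceed those of the passive scalar, an effect they named non-local enhancement. We know of no later improvement of \eqref{LZ}, and of no lower bound.

Gallagher, Gallay and Nier \cite{GGN} showed by complex deformation that large skew-symmetric perturbations can have a spectral gap far above the rate seen by hypocoercivity. The same happens for the Oseen vortex \cite{LWZ}. We show that it happens for \eqref{lin}, and we compute how the decay passes from one rate to the other.

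\subsection{Main results}
For each $T>0$ the boundary value problem
\begin{equation}\label{orbit}
\ddot z=z^{-2}+i,\qquad 0<\arg z<\tfrac\pi3\ \text{ on }(0,T),\qquad z>0,\ \dot z\in\mathbb R\ \text{ at }0\text{ and }T,
\end{equation}
has exactly one solution (Lemma \ref{ode}). Put
\[
F(T)=\Re\int_0^T\Big(z+\frac iz-\frac i2\dot z^2\Big)d\sigma,\qquad
\kappa_s=\min\Big\{\int_0^1a^{2s}d\sigma:\ \ddot a=a^{-2},\ a>0\Big\},
\]
and $F(0)=0$. Numerically, $\kappa_{1/2}\approx0.60$.

\begin{theorem}[Critical case]\label{cri}
Let $s=\frac12$, $0<\delta\le1$, $C_*>0$ and $0<\eta<1$. Define
\[
\cF_\nu(t)=(\delta\nu)^{-1/4}F\big(\delta^{-1/4}\nu^{3/4}t_\nu\big),\qquad t_\nu=\frac2\nu\big(1-e^{-\nu t/2}\big).
\]
There are $\nu_0,C>0$ such that, for $0<\nu<\nu_0$ and $0\le t\le C_*\nu^{-1}$,
\[
C^{-1}e^{-(1+\eta)\cF_\nu(t)}\le\|\cS(t)\|\le Ce^{-(1-\eta)\cF_\nu(t)} .
\]
The function $F$ is continuous and nondecreasing, $F(T)\sim\kappa_{1/2}T^{5/3}$ as $T\to0$, and $F(T)=\sqrt2\,T+O(1)$. In particular, as $\nu\to0$,
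\[
-\log\|\cS(t)\|\sim
\begin{cases}
\kappa_{1/2}\,\delta^{-2/3}\nu t^{5/3},&\nu^{-3/5}\ll t\ll\nu^{-3/4},\\[2pt]
\sqrt{8/(\delta\nu)}\,\big(1-e^{-\nu t/2}\big),&\nu^{-3/4}\ll t\le C_*\nu^{-1}.
\end{cases}
\]
\end{theorem}

\begin{theorem}[Sub-critical case]\label{sub}
Let $\frac12<s\le1$, $0<\delta\le1$ and $C_*>0$. Put $\mathcal G=\min\{\nu t^{1+4s/3},\nu^{1/(1+2s)}t\}$ and $t_*=\nu^{-3/(2+4s)}$. For small $\nu$ and $0\le t\le C_*\nu^{-1}$,
\begin{equation}\label{order}
C^{-1}e^{-C\mathcal G}\le\|\cS(t)\|\le Ce^{-c\mathcal G}.
\end{equation}
Moreover, as $\nu\to0$,
\[
-\log\|\cS(t)\|\sim
\begin{cases}
\kappa_s\,\delta^{-4s/3}\nu t^{1+4s/3},&\nu^{-\frac3{3+4s}}\ll t\ll t_*,\\[2pt]
\displaystyle(1+2s)\sin\Big(\frac\pi{2+4s}\Big)\nu^{\frac1{1+2s}}\int_0^t\Big(\frac{e^{-\nu t'}}{2s\delta}\Big)^{\frac{2s}{1+2s}}dt',&t_*\ll t\le C_*\nu^{-1}.
\end{cases}
\]
\end{theorem}

\subsection{Discussion}
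The table lists the orders of the decay exponents.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
$s$&Bound in \cite{LZ}&Before transition&Transition time&After transition\\\hline
$1/2$&$\nu^{3/5}t$&$\nu t^{5/3}$&$\nu^{-3/4}$&$\nu^{1/2}t$\\\hline
$1$&$\nu^{3/7}t$&$\nu t^{7/3}$&$\nu^{-1/2}$&$\nu^{1/3}t$\\\hline
\end{tabular}
\end{center}
\begin{itemize}
\item The exponents in \eqref{LZ} give the right time for the onset of decay. They are therefore optimal among bounds $Ce^{-\lambda t}$ with $C$ independent of $\nu$.
\item At all much later times the decay is faster. For $s=\frac12$ and $t\sim\nu^{-1}$ the exponent is of order $\nu^{-1/2}$, against $\nu^{-2/5}$ in \eqref{LZ}.
\item For $s>\frac12$ we do not find the constant in the window $t\sim t_*$. For $0<s<\frac12$ we prove only the upper bound in \eqref{order} (Proposition \ref{unif}).
\end{itemize}

Several tools are borrowed. The symmetrization and the positive commutator of Lemma \ref{virial} are adapted from \cite{LZ}. Complex dilation goes back to \cite{AC}, and a lattice version appears in \cite{BST}. The splitting into incoming and outgoing waves follows \cite{En}, and the harmonic approximation follows \cite{Si}. Exponential weights governed by a Hamilton--Jacobi equation are used in \cite{Sj}.

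Section 2 introduces the dilation and the orbit. Section 3 proves coercivity of the dilated operator. Section 4 treats large wave numbers and long times, and Section 5 treats the transient regime. The theorems are proved in Section 6.

\medskip\noindent{\bf Notations.} We write $p=2s$ and always assume $t\le C_*\nu^{-1}$. Constants may depend on $\delta,s,C_*$, and on $\al$ when $\al$ is said to be fixed. Functions of $n$ act on $\ell^2(\mathbb Z)$ by multiplication, and functions of $y$ act through Fourier series. We write $\Re A=(A+A^*)/2$, and operator inequalities hold in the form sense. If $\sum\chi_j^2=1$, the localization formula reads $A-\sum\chi_jA\chi_j=\frac12\sum[\chi_j,[\chi_j,A]]$.

\section{Complex dilation and non-local enhancement}

\subsection{Complex dilation}
By conjugation symmetry it suffices to treat $\al\in\delta^{-1}\mathbb N$. Put $\rho_n=(\al^2+n^2)^{1/2}$ and $m_n=1-\rho_n^{-1}$. Let $w_n$ be $\sqrt{m_n}$ times the Fourier coefficient of $\theta$ at $(\al,n)$. In the time $\tau=\al(1-e^{-\nu t})/\nu$, equation \eqref{lin} becomes
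\[
\pa_\tau w+Lw=0,\qquad L=\mu D+iJ,\quad D=\rho^p,\quad J=\sqrt m\cos y\sqrt m,\quad \mu=\nu e^{\nu t}/\al .
\]
Note that $d\mu/d\tau=\mu^2$. If $\al=1$ then $m_0=0$, and we work in the invariant subspace $w_0=0$. The propagator $W=W_\al(\tau,\tau')$ is a contraction, and $\|\cS(t)\|$ is comparable to $\sup_\al\|W_\al(\tau,0)\|$.

Let $X_n=\big||n|-\frac12\big|$. Let $K\approx n\sin y$ be the self-adjoint tridiagonal matrix with zero diagonal and
\[
K_{n+1,n}=-ik_n,\qquad k_n=\tfrac n2\ \ (n\ge0),\qquad k_n=\tfrac{n+1}2\ \ (n<0).
\]
It vanishes on the site $0$ and preserves the two half-lines. On $f(\omega)=\sum_{n\ge1}w_{\pm n}\omega^{n-1}$ it acts as $\frac1{2i}((\omega^2-1)\pa_\omega+\omega)$. Hence
\begin{equation}\label{mob}
e^{-\psi K}f(\omega)=\frac1{\cos\frac\psi2-i\omega\sin\frac\psi2}\,f\Big(\frac{\omega\cos\frac\psi2-i\sin\frac\psi2}{\cos\frac\psi2-i\omega\sin\frac\psi2}\Big).
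\end{equation}
For $|\Re\psi|<\pi/2$, this maps finitely supported sequences to exponentially decaying ones. We write $A_\psi=e^{-\psi K}Ae^{\psi K}$, defined for imaginary $\psi$ and then continued analytically.

The transpose $W^T$ is a propagator of the same equation with $\mu$ reversed in time, and $K^T=-K$. So a bound for $W\one_{K\ge\lambda}$ that uses only the size of $\mu$ also holds for $\one_{K\le-\lambda}W$. We call this \emph{duality}.

\subsection{Formal deduction}
This subsection is only motivation. Near $y=0$, the symbol of $J$ is $1-\frac12y^2-|n|^{-1}$. The frequency of a wave packet therefore obeys the repulsive Kepler law $\ddot n=n^{-2}$. It cannot stay much below $t^{2/3}$ for a time $t$, which gives the exponent $\nu t\cdot t^{2p/3}$. At later times the damping deflects the optimal orbit into the complex plane, towards the critical point of $\mu z^p+i/z$. The operator $e^{-\psi K}$ rotates the frequency by the angle $\psi$, and so gives access to complex orbits.

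\subsection{The complex orbit}
Let $0<\ep\le1$ and $p=1$, or let $\ep=0$ and $1\le p\le2$. Put
\[
U_\ep(\xi,\beta)=\xi^p+\frac{\beta}{\xi^2+\ep^2\beta^2},\qquad \Omega=\{\xi>0,\ \beta\ge0,\ \ep\beta\le\sqrt3\,\xi\}.
\]
The set $\Omega$ is convex. In its interior $U=U_\ep$ satisfies $U_{\xi\xi}>0$ and $U_{\beta\beta}=-\ep^2U_{\xi\xi}$. Consider
\begin{equation}\label{bvp}
\ddot a=U_\beta(a,b),\qquad \ddot b=U_\xi(a,b),\qquad b=\dot b=0\ \text{ at }0\text{ and }T,
\end{equation}
and put $F_\ep(T)=\int_0^T(\dot a\dot b+U(a,b))\,d\sigma$. For $\ep=1$ and $z=a+ib$, this is \eqref{orbit} and $F_1=F$.

\begin{lemma}\label{ode}
Problem \eqref{bvp} has exactly one solution in $\Omega$. It lies in the interior for $0<\sigma<T$ and depends continuously on $(\ep,T)$. Moreover $F_0(T)=\kappa_sT^{1+2p/3}$, and $F(T)\sim\kappa_{1/2}T^{5/3}$ as $T\to0$.
\end{lemma}

\begin{proof}
\emph{Uniqueness.} The difference $(a_1,b_1)$ of two solutions satisfies
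\[
0=\int(a_1\ddot b_1-b_1\ddot a_1)=\int(\bar U_{\xi\xi}a_1^2-\bar U_{\beta\beta}b_1^2),
\]
where bars denote averages over the joining segment. Since $\ddot b(0)>0$, we have $\bar U_{\xi\xi}>0$ for small $\sigma>0$. So $a_1=0$ there, and the two solutions have the same Cauchy data. In particular, the solution is symmetric about $T/2$. The same identity shows that the linearized problem has only the zero solution. By the implicit function theorem, and since $\ddot b>0$ at both ends, an interior solution persists under small changes of $(\ep,T)$.

\emph{The case $\ep=0$.} Let $a$ minimize $\int_0^Ta^p$ among solutions of $\ddot a=a^{-2}$. A minimizer exists because the integral tends to infinity when the Cauchy data leave compact subsets of $(0,\infty)\times\mathbb R$. Solve $\ddot b+2a^{-3}b=pa^{p-1}$ with zero data at $0$. Minimality says that $a^{p-1}$ is orthogonal to all solutions of the homogeneous equation, so $b(T)=\dot b(T)=0$. One such solution is $\dot a$, which has at most one zero. Variation of constants, from each end up to this zero, gives $b>0$. Finally $\int(\dot a\dot b+b/a^2)=0$, and scaling gives $F_0$.

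\emph{Continuation in $\ep$.} Let $p=1$. The function $a+i\ep b$ equals $\ep^{-1/2}z(\ep^{3/4}\sigma)$ with $z$ as in \eqref{orbit}. Hence $F(\ep^{3/4}T)=\ep^{5/4}F_\ep(T)$, which gives the asymptotics of $F$. It remains to show that solutions of \eqref{orbit}, with $T$ converging in $(0,\infty)$, have a limit solving \eqref{orbit}.

Write $z=a+ib=re^{i\psi}$ and $z_m=z(T/2)$, so that $\dot z(T/2)=0$. Since $\ddot b=1-r^{-2}\sin2\psi\le1$, both $b$ and $\dot b$ are bounded. If $z_m\to\infty$, then $r$ is large throughout and $\ddot b>0$, which is impossible.

Suppose $r_m=|z_m|\to0$, and measure time from the midpoint. From $\ddot a-\sqrt3\,\ddot b\ge r^{-2}-\sqrt3$ we get $\dot a\ge\int_0^\sigma r^{-2}-C$. Thus $r\approx r_m$ for $\sigma\le cr_m^{3/2}$, and $r\ge c\sigma r_m^{-1/2}$ afterwards. So $\int_0^{T/2}\sigma r^{-2}\to0$. This contradicts
\[
\frac{T^2}8-\int_0^{T/2}\sigma r^{-2}\sin2\psi\,d\sigma=\int_0^{T/2}\sigma\ddot b\,d\sigma=\Im z_m\to0 .
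\]

So $r_m$ is bounded above and below. The conserved quantity $\frac12(\dot a^2-\dot b^2)+r^{-1}\cos\psi+b$ then bounds $\dot a$ and $1/r$, and we obtain a limit solution in $\Omega$.

The limit cannot touch $\psi=\pi/3$, because $\Im(e^{-i\pi/3}\ddot z)=\frac12>0$ there. If $b(\sigma_1)=0$ at an interior time, symmetry on $[0,\sigma_1]$, $[\sigma_1,T]$ and $[0,T]$ forces $\dot a(0)=\dot a(T)=0$. But $\nabla U=0$ at $(a_\infty,b_\infty)=(2^{-1/2},2^{-1/2})$. By the signs of $U_{\xi\xi}$ and $U_{\beta\beta}$, the function $(a-a_\infty)\dot b-(b-b_\infty)\dot a$ is nondecreasing and not constant. This gives $\dot a(0)<\dot a(T)$, a contradiction.
\end{proof}

\section{Energy estimates}
Call $\psi$ \emph{small} if $0<\psi\le c_0\al^{-3/8}$, where $c_0$ is a small constant independent of $\al$. This section proves the following.

\begin{proposition}\label{coer}
Let $0<p\le2$.

(a) There is a Hermitian matrix $Q$ with finitely many nonzero entries and $\|Q\|\le C$ such that, for small $\psi$ and $B_\psi=e^{-\psi Q}$, the operator $\tilde L_\psi=B_\psi L_\psi B_\psi^{-1}$ satisfies
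\begin{equation}\label{coerc}
\Re\tilde L_\psi\ge c\big(\psi\sin^2y+\psi\al^{-1/2}\rho^{-1}+\mu\rho^p\big).
\end{equation}
The constants are independent of $\al$ and $\mu$.

(b) Fix $\al$ and $\psi_1<\min\{\frac\pi2,\frac\pi{2p}\}$. For the remaining $\psi\in(0,\psi_1]$ there are $B_\psi\ge1$, piecewise constant in $\psi$, such that $B_\psi-1$ has finitely many nonzero entries and \eqref{coerc} holds for small $\mu$.
\end{proposition}

\subsection{Useful lemmas}
We write $\cO(\omega)$ for a matrix with $|A_{nk}|\le C\omega_ne^{-c|n-k|}$. We write $\Op(f)$ for the matrix whose $n$-th row is that of $f(n,y)$, regarded as a function of $y$. Our symbols are holomorphic in $y$ on a fixed strip. The difference $\Op(f)\Op(g)-\Op(fg)$ is then controlled by $f$ times the increments of $g$ in $n$. Put
\[
\zeta=\cos\psi-i\sin\psi\cos y,\qquad c_\psi(y)=\frac{\cos\psi\cos y-i\sin\psi}{\zeta}.
\]
For real $\psi$ we have $|\zeta|^2=1-\sin^2\psi\sin^2y$ and
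\begin{equation}\label{cpsi}
\Re(ic_\psi)=\frac{\sin2\psi\,\sin^2y}{2|\zeta|^2},\qquad \Re c_\psi=\frac{\cos y}{|\zeta|^2},\qquad \Re\frac{-ic_\psi}{\zeta}=\sin\psi+O(\sin^2y).
\end{equation}

\begin{lemma}\label{calc}
Let $\psi_1<\pi/2$. The matrices $J_\psi$ and $D_\psi$ extend holomorphically to a neighborhood of $[-\psi_1,\psi_1]$. There, uniformly in $\al$,
\begin{equation}\label{rough}
J_\psi=c_\psi(y)+\cO(\rho^{-1}+e^{-cX}),\qquad D_\psi=\cO(\rho^p).
\end{equation}
For fixed $\al$,
\begin{equation}\label{fine}
J_\psi=c_\psi-X^{-1}c_\psi/\zeta+\cO(X^{-7/4}),\qquad D_\psi=X^p\zeta^p+\cO(X^{p-3/4}).
\end{equation}
\end{lemma}

\begin{proof}
The site $0$ contributes only to the remainders. By \eqref{mob}, the shift on each half-line and its adjoint are conjugated into M\"obius functions of themselves. This gives $(\cos y)_\psi=c_\psi(y)+\cO(e^{-cX})$.

Let $Y$ be the symmetric tridiagonal matrix with zero diagonal and $Y_{n+1,n}=|k_n|$. On the half-lines, $[X,K]=-iY$, $[Y,K]=-iX$ and $\pm Y\le X$. Hence
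\[
Z:=X_\psi=X\cos\psi-iY\sin\psi=X\zeta+\cO(1).
\]
Take $\psi_1<\psi_2<\pi/2$. For $\arg\lambda=\pm\psi_2$ we have $|\langle(Z-\lambda)v,v\rangle|\ge c\langle(X+|\lambda|)v,v\rangle$. This persists after conjugation by exponential weights of small slope, so $(Z-\lambda)^{-1}=\cO((X+|\lambda|)^{-1})$. Also $(Z-\lambda)\Op((X\zeta-\lambda)^{-1})=1+\cO((X+|\lambda|)^{-1})$. Therefore
\[
(Z-\lambda)^{-1}=\Op\big((X\zeta-\lambda)^{-1}\big)+\cO\big((X+|\lambda|)^{-2}\big).
\]
Let $f$ be holomorphic in $\Re z>-\frac12$, with $|f(z)|\le C(\al+|z|)^{-k}$ for $|\arg z|\le\psi_2$, where $0<k\le1$. Cauchy's formula gives
\[
f(Z)=\Op(f(X\zeta))+\cO(X^{-3/4}\rho^{-k}).
\]
On the half-lines $\rho=(\al^2+(X+\frac12)^2)^{1/2}$. So this applies to $\sqrt m-1$ and, if $p<2$, to $\rho^{p/2-1}$, while $\rho^2$ is a polynomial in $X$. Multiplying out $J=\sqrt m\cos y\sqrt m$ and $D=\rho^2(\rho^{p/2-1})^2$ proves the lemma.
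\end{proof}

\begin{lemma}\label{virial}
There is a Hermitian tridiagonal $Q$ with finitely many nonzero entries such that, uniformly in $\al$, we have $\|Q\|\le C$, $[Q,c_\psi(y)]=\cO(\rho^{-1}+e^{-cX})$, and, for any fixed $c'>0$,
\[
i[J,K+Q]\ge c\big(\sin^2y+\al^{-1/2}\rho^{-1}+\al^{-3/4}e^{-c'X}\big).
\]
\end{lemma}

\begin{proof}
Let $G$ be Hermitian tridiagonal with zero diagonal and $G_{n+1,n}=-iJ_{n+1,n}\,g_n$. Put $g_n'=g_n-g_{n-1}$ and $u=\sqrt m\,w$. A direct computation gives
\begin{gather*}
\mathcal V:=\langle i[J,G]w,w\rangle=\tfrac14\sum m_ng_n'|u_{n+1}-u_{n-1}|^2+\sum V_n|u_n|^2,\\
V_n=\tfrac12(m_{n+1}g_n-m_{n-1}g_{n-1})-\tfrac14(m_{n+1}g'_{n+1}+m_{n-1}g'_{n-1}).
\end{gather*}
For $g_n=n+\frac12$ we get $V_n=\frac n2(m_{n+1}-m_{n-1})\ge cn^2\rho_n^{-3}$.

Let $R=R_0\al$. Take $g_n=n+\frac12$ for $|n|\le R$ and $g_n=k_n/J_{n+1,n}$ for $|n|\ge2R$, joined by a smooth cutoff in $n/R$. The $j$-th differences of $g_n-n-\frac12$ are $O(|n|^{-j})$ for $j=0,1,2$. So $g'_n=1+O(R^{-1})$, and $V_n$ changes by $O(n^{-2})$, only where $|n|\ge R-2$. For large $R_0$,
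\[
\mathcal V\ge c\|\sin y\,u\|^2+c\sum n^2\rho_n^{-3}|u_n|^2 .
\]
(If $\al=1$, the missing term $|u_1-u_{-1}|^2$ is controlled by the second sum.)

Let $\ell=\lceil\al^{3/4}\rceil$. For $|n|\ge\ell$ we have $n^2\rho^{-3}\ge c\al^{-1/2}\rho^{-1}$. For $|n|\le\ell$, comparison with the values $u_k$ of the same parity, $\ell\le k\le3\ell$, gives
\[
|u_n|^2\le C\ell\|\sin y\,u\|^2+C\ell^{-1}\sum_{\ell\le k\le3\ell}|u_k|^2\le C\ell\,\mathcal V .
\]
Together with $\|\sin y\,w\|\le C\|\sin y\,u\|+C\|\rho^{-2}w\|$, this proves the inequality for $Q=G-K$. The entries of $Q$ are bounded, and their increments are $O(\rho^{-1})$ except at finitely many sites near $0$. This gives the commutator bound.
\end{proof}

\subsection{Energy estimate}
\begin{proof}[Proof of Proposition \ref{coer}]
(a) By Lemmas \ref{calc} and \ref{virial}, $\tilde J_\psi=B_\psi J_\psi B_\psi^{-1}$ equals $c_\psi(y)+\cO(\rho^{-1}+e^{-cX})$, holomorphically on a fixed disc around $\psi=0$. For real $\psi$ we have $\tilde J_\psi^*=\tilde J_{-\psi}$, so $\Re(i\tilde J_\psi)$ is odd in $\psi$. By Cauchy's estimates and \eqref{cpsi},
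\[
\Re(i\tilde J_\psi)\ge\psi\,i[J,K+Q]-C\psi^3(\sin^2y+\rho^{-1}+e^{-cX})\ge\psi(1-C\psi^2\al^{3/4})\,i[J,K+Q].
\]
Likewise $B_\psi D_\psi B_\psi^{-1}=D+\psi\,\cO(\rho^p)$. This proves (a).

(b) Fix $\psi$ and put $A=iJ_\psi$ and $E=\sin^2y+X^{-1}$. By \eqref{cpsi} and \eqref{fine}, there are $C_1$ and a projection $P$ onto finitely many sites such that $A'=A+C_1P$ satisfies $\Re A'\ge cE$.

Let $\omega=(R+X)^{-1}$. Then $\omega A'\omega^{-1}-A'=\omega[A',X]$, and $[A',X]=\pm\sgn(n)\pa_yc_\psi+\cO(X^{-1})$. Since $\pa_yc_\psi=O(\sin y)$, this perturbation is bounded by $CR^{-1/2}E$ in the form sense. For large $R$ the energy inequality gives
\[
\int_0^\infty\|Pe^{-\tau A'}v\|^2d\tau\le C\|X^{-1}v\|^2 .
\]

Fix a small $\psi_0$. Put $A_0=i\tilde J_{\psi_0}$ and $B'=B_{\psi_0}e^{(\psi-\psi_0)K}$. By analytic continuation,
\[
Pe^{-\tau A}P=(PB'^{-1})\,e^{-\tau A_0}\,(B'P),
\]
and $PB'^{-1}X^{1/2}$ and $X^{1/2}B'P$ are bounded by \eqref{mob}. Since $\Re A_0\ge cX^{-1}$, the energy inequality shows that convolution with $Pe^{-\tau A}P$ is bounded on $L^2(0,\infty)$. Duhamel's formula now gives $\int_0^\infty\|Pe^{-\tau A}v\|^2d\tau\le C\|X^{-1}v\|^2$. Hence
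\[
G=\int_0^\infty e^{-\tau A^*}Pe^{-\tau A}d\tau\quad\text{satisfies}\quad 0\le G\le CX^{-2},\qquad 2\Re(GA)=P .
\]

The truncations $G_j$ of $G$ to $|n|\le j$ satisfy $\|X^{1/2}(G-G_j)X^{1/2}\|\to0$. So for large $j$, the matrix $B^2=1+2C_1G_j$ satisfies $\Re(B^2A)\ge cE$. By \eqref{fine}, this persists for nearby $\psi$ with the same $B$. Also $\Re(B^2D_\psi)\ge cX^p-CX^{-1}$, because $\Re\zeta^p\ge c$. Finally, $B^{-1}EB^{-1}$ is comparable to $E$, and $B^{-1}X^pB^{-1}$ is comparable to $X^p$. Compactness in $\psi$ completes the proof.
\end{proof}

The $L_\psi$ form a holomorphic family of m-sectorial operators. Continuation from imaginary $\psi$ therefore shows that $W$ preserves the domain of $e^{-\psi K}$, and that $v=B_\psi e^{-\psi K}w$ solves $\pa_\tau v+\tilde L_\psi v=0$. In particular,
\begin{equation}\label{crude}
\|e^{-\psi K}w(\tau)\|\le C\|e^{-\psi K}w(0)\| .
\end{equation}

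\section{Enhanced dissipation}
The first lemma transfers decay from a dilated norm to the original one.

\begin{lemma}\label{desc}
Suppose $\mu\ge\mu_0$ on $[0,\tau_1]$. Let $\psi$ be small, $\psi'\ge\psi$, $\Gamma(0)=0$ and $0\le\dot\Gamma\le R$. Then, with suprema over $[0,\tau_1]$,
\[
\sup e^{\Gamma}\|w\|\le C\exp\Big(C\psi'\Big(\frac R\psi\Big)^{\frac12}\Big(\frac R{\mu_0}\Big)^{\frac1p}\Big)\Big(\|w(0)\|+\sup e^\Gamma\|e^{-\psi'K}w\|\Big).
\]
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth cutoff to $\rho\le2M$, equal to $1$ on $\rho\le M$. It vanishes unless $\al\le2M$. Hence $\|K\chi v\|^2\le CM^2\langle(\sin^2y+\al^{-1/2}\rho^{-1})v,v\rangle$, and
\begin{equation}\label{tail}
\|\one_{|K|>\lambda}v\|^2\le 2M^{-p}\langle\rho^pv,v\rangle+CM^2\lambda^{-2}\langle(\sin^2y+\al^{-1/2}\rho^{-1})v,v\rangle .
\end{equation}
Put $\psi_0=\psi'$ and $v_0=e^{-\psi'K}w$. For $j\ge1$ put $\psi_j=2^{1-j}\psi$, $v_j=B_{\psi_j}e^{-\psi_jK}w$ and
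\[
R_j=4R(1+j^2),\qquad M_j=C(R_j/\mu_0)^{1/p},\qquad \lambda_j=CM_j(R_j/\psi_j)^{1/2}.
\]
By \eqref{coerc} and \eqref{tail}, $\frac d{d\tau}\|v_j\|^2\le-2R_j\|\one_{|K|>\lambda_j}v_j\|^2$. Since $\|B_{\psi_j}-1\|\le C\psi_j$,
\[
\|\one_{|K|\le\lambda_j}v_j\|^2\le C\psi_j\|v_j\|^2+(1+C\psi_j)e^{2\psi_{j-1}\lambda_j}\|v_{j-1}\|^2 .
\]
So $I_j=\sup e^{2\Gamma}\|v_j\|^2$ satisfies
\[
I_j\le\max\Big\{\|v_j(0)\|^2,\ \frac{(1+C\psi_j)R_j}{(1-C\psi_j)R_j-R}\,e^{2\psi_{j-1}\lambda_j}I_{j-1}\Big\}.
\]
The product of the fractions is bounded, and $\sum\psi_{j-1}\lambda_j\le C\psi'(R/\psi)^{1/2}(R/\mu_0)^{1/p}$. Also $\|v_j(0)\|\le C(\|w(0)\|+\|v_0(0)\|)$. Let $j\to\infty$.
\end{proof}

\begin{proposition}\label{unif}
For $0<p\le2$, uniformly in $\al$,
\[
\|W_\al(\tau,0)\|\le C\exp\Big(-c\nu t\min\big\{\al^{1/2}t^{2/3},(\al^{1/8}/\nu)^{1/(p+1)}\big\}^p\Big).
\]
\end{proposition}

\begin{proof}
Let $M$ be $c_1$ times the minimum above. Put $\mu_0=\nu/\al$ and $\psi=\mu_0\al^{1/2}M^{p+1}$, which is small if $c_1$ is small. By \eqref{coerc}, $\Re\tilde L_\psi\ge R:=c\mu_0M^p$.

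Apply Lemma \ref{desc} with $\psi'=\psi$ and $\dot\Gamma=R$ to data in the range of $\one_{K\ge0}$. The exponent in that lemma is at most $CR\al^{1/4}M^{3/2}$. For small $c_1$ this is at most $R\tau/4$, since $\tau\approx\al t$. Thus $\|W(\tau,\frac\tau2)\one_{K\ge0}\|\le Ce^{-R\tau/4}$. By duality the same bound holds for $\one_{K<0}W(\frac\tau2,0)$. The sum of these two norms bounds $\|W(\tau,0)\|$.
\end{proof}

\begin{lemma}\label{enter}
Fix $\al$. Let $\ep\le1$, $\La=\ep M^{1/2}$ and $\mu\ge c\,\ep M^{-p-1}$. For all $A,\sigma_0>0$ there is $A'$, independent of $M$ and $\ep$, such that on any interval of length $\sigma_0M^{3/2}$,
\[
\|W\one_{K\ge A'M^{1/2}}\|+\|\one_{K\le-A'M^{1/2}}W\|\le Ce^{-A\La}.
\]
\end{lemma}

\begin{proof}
Use Lemma \ref{desc} with $\dot\Gamma=R=2A\ep/(\sigma_0M)$ and $\psi=\psi'=\ep\vt$. Its exponent is $C\vt^{1/2}\La$, which is at most $A\La$ for small $\vt$. Take $A'=2A/\vt$. For unit data in the range of $\one_{K\ge A'M^{1/2}}$, \eqref{crude} gives $\|e^{-\psi K}w\|\le Ce^{-2A\La}$. This proves the first bound, and duality gives the second.
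\end{proof}

\begin{proposition}\label{long}
Fix $\al$ and $1\le p\le2$. Put
\[
\psi=\frac\pi{2(p+1)},\qquad N(\tau)=(p\mu)^{-1/(p+1)},\qquad \Sigma=\frac{(p+1)\sin\psi}{pN}.
\]
Then for small $\nu$,
\[
\Big|\log\|W(\tau,0)\|+\int_0^\tau\Sigma\Big|\le C\big(N(0)^{1/2}+N(0)^{-3/2}\tau\big).
\]
\end{proposition}

\begin{proof}
Throughout, $N\approx N(0)\to\infty$.

\emph{Step 1: harmonic approximation.} Note that $-ie^{i\psi}=e^{-ip\psi}$. The function $X^{-1}+\mu X^p$ has its minimum at $X=N$. In the variable $q=(X-N)N^{-3/4}$ consider
\[
H=\tfrac12\big(-\sin2\psi\,\pa_q^2+(p+1)\sin\psi\;q^2\big).
\]
Its eigenvalues are $(j+\frac12)\omega_0$, where $\omega_0^2=(p+1)\sin\psi\sin2\psi$. Let $\phi$ be its normalized Gaussian ground state. Let $\Pi(\tau)$ be the orthogonal projection onto the span of the four sequences $(\pm1)^n\phi(q)\one_{n>0}$ and $(\pm1)^n\phi(q)\one_{n<0}$. By \eqref{fine} and Taylor's formula, $\tilde L_\psi$ acts on these sequences as
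\begin{equation}\label{osc}
\Sigma+N^{-3/2}H\pm i\Big(\text{real constant}-N^{-3/2}\big(\cot\psi\,H+\tfrac12\pa_q^2\big)\Big)+O(N^{-7/4}).
\end{equation}
Its adjoint acts in the same way with the opposite sign. We claim that
\begin{equation}\label{gap}
\Re\tilde L_\psi\ge\Sigma+\omega_0N^{-3/2}\big(\tfrac32-\Pi-o(1)\big).
\end{equation}

Localize to $X\le c_1N$, to $X\ge N/c_1$, and to the region between. For small $c_1$, \eqref{coerc} gives $\Re\tilde L_\psi\ge2\Sigma$ in the two outer regions. In the middle region, \eqref{cpsi} and \eqref{fine} give
\[
\Re\tilde L_\psi\ge\big(\tfrac12\sin2\psi-CN^{-1}\big)\sin^2y+\sin\psi\,(X^{-1}+\mu X^p)-CN^{-7/4}.
\]
Localize again at $|X-N|\sim N^{7/8}$. The localization errors are $O(N^{-7/4})$. For $|X-N|\ge N^{7/8}$, the potential is at least $\Sigma+cN^{-5/4}$. For $|X-N|\le2N^{7/8}$, the right side splits according to the sign and the parity of $n$. On each of the four classes it equals $\Sigma$ plus $(1+o(1))N^{-3/2}$ times the finite difference version of $H$ with mesh $2N^{-3/4}$, up to $O(N^{-7/4})$. By linear interpolation and Rellich's theorem, the first two eigenvalues and the ground state of this discretization converge to those of $H$. This proves \eqref{gap}.

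\emph{Step 2: upper bound.} By \eqref{gap}, $\Re\tilde L_\psi\ge\Sigma$. Lemma \ref{desc}, with $\psi'=\psi$ and a fixed small angle, gives for each $A'$
\[
\|W(\tau,\tau')\one_{K\ge-A'N(0)^{1/2}}\|\le e^{CN(0)^{1/2}-\int_{\tau'}^\tau\Sigma}.
\]
Let $\tau_0=N(0)^{3/2}$. Use Lemma \ref{enter} on $[\tau',\tau'+\tau_0]$, with $\ep=1$, $M=N(0)$ and $A$ large. For $f(\tau')=e^{\int_{\tau'}^\tau\Sigma}\|W(\tau,\tau')\|$ this yields
\[
f(\tau')\le e^{CN(0)^{1/2}}+\tfrac12f(\tau'+\tau_0).
\]
For $\tau-\tau'\le\tau_0$ we have $f(\tau')\le e^{CN(0)^{1/2}}$ trivially. Iteration gives the upper bound.

\emph{Step 3: lower bound.} Split $v=B_\psi e^{-\psi K}w$ as $v_1+v_2$, with $v_1=\Pi v$. The component of $\frac12\pa_q^2\phi$ orthogonal to $\phi$ has norm $\omega_0/(2\sqrt2\sin2\psi)$. Also $\|\dot\Pi\|\le C\mu N^{1/4}\le CN^{-7/4}$. When $\|v_1\|=\|v_2\|$, \eqref{osc} and \eqref{gap} therefore give
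\[
\frac12\frac d{d\tau}\big(\|v_1\|^2-\|v_2\|^2\big)\ge\omega_0N^{-3/2}\Big(1-\frac1{\sqrt2\sin2\psi}-o(1)\Big)\|v_1\|^2 .
\]
This is positive, because $\pi/3\le2\psi\le\pi/2$. So the cone $\|v_2\|\le\|v_1\|$ is invariant. Inside it, \eqref{osc} gives $\frac d{d\tau}\log\|v_1\|\ge-\Sigma-CN^{-3/2}$.

We have $\|K\Pi\|\le CN^{1/4}$ and $\|(B_\psi-1)\Pi\|=o(1)$. Take $w(0)=e^{\psi K}\one_{|K|\le N^{1/2}}\phi_0$, with $\phi_0$ a unit vector in the range of $\Pi(0)$. Then $v(0)$ lies in the cone and $\|w(0)\|\le e^{N^{1/2}}$. At time $\tau$,
\[
e^{N^{1/2}}\|w\|\ge\|\one_{|K|\le N^{1/2}}e^{-\psi K}w\|\ge c\|v_1\| ,
\]
which proves the lower bound.
\end{proof}

\section{The transient regime}
Fix $\al$. We consider a sequence of problems with parameters $M$ and $\ep$ such that
\[
h=M^{-1/2}\to0,\qquad \La=\ep/h\to\infty,\qquad \mu=(1+o(1))\,\ep M^{-p-1}
\]
uniformly in time. There are two cases:
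\[
\text{(I)}\quad \ep=1,\ p=1;\qquad\qquad \text{(II)}\quad\ep\to0,\ 1\le p\le2 .
\]
Write $\ep_0=\lim\ep$ and $U=U_{\ep_0}$.

\begin{proposition}\label{trans}
For every $T>0$, $\ \La^{-1}\log\|W(TM^{3/2},0)\|\to-F_{\ep_0}(T)$.
\end{proposition}

We use the variables $\sigma=\tau M^{-3/2}$, $r=X/M$ and $\vt=\psi/\ep$. We put $(\xi,\beta)=(r\cos\vt,r\sin\vt)$ in case (I) and $(\xi,\beta)=(r,r\vt)$ in case (II). The angle $\vt$ ranges over a compact interval $I\subset(0,\infty)$, contained in $(0,2\pi/5]$ in case (I).

\subsection{A weighted energy}
A \emph{weight} is a smooth function $\vp(\sigma,r,\vt)$ that is independent of $r$ for small $r$ and for large $r$. Define
\[
\cH[\vp]=\vp_\sigma-\vp_\xi\vp_\beta+U .
\]
In polar form, $\cH[\vp]$ is the limit as $\ep\to\ep_0$ of
\begin{equation}\label{polar}
\vp_\sigma+\frac{\sin2\psi}{2\ep}\Big(\frac{\vp_\vt^2}{r^2}-\ep^2\vp_r^2\Big)-\cos2\psi\,\frac{\vp_r\vp_\vt}r+\frac{\sin\psi}{\ep r}+r^p\cos p\psi .
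\end{equation}
Let $\chi(\vt)$ be a cutoff supported in the interior of $I$, and put
\[
v=e^{-\La\vp}B_\psi e^{-\psi K}w,\qquad \Phi=\int\chi^2\|v\|^2d\vt,\qquad \Phi^\sharp=\int_I\|v\|^2d\vt .
\]
Let $\chi_0^2+\chi_1^2+\chi_2^2=1$ be a smooth partition in $r$. Here $\chi_0$ is supported at sufficiently small $r$, and $\chi_2$ at sufficiently large $r$.

\begin{lemma}\label{energy}
We have
\[
-\frac1{2\La}\frac{d\Phi}{d\sigma}=\int\chi^2\langle\chi_1^2\cH[\vp]v,v\rangle\,d\vt+\mathcal D+o(1)\Phi^\sharp,
\]
where
\[
\mathcal D=\sum_{j=0,2}\int\chi^2\Re\big\langle(\vp_\sigma+\tfrac M\ep\tilde L_\psi)\chi_jv,\chi_jv\big\rangle\,d\vt\ge0 .
\]
\end{lemma}

\begin{proof}
Let $L^\vp=e^{-\La\vp}\tilde L_\psi e^{\La\vp}$. Then $\pa_\sigma v=-\La(\vp_\sigma+\frac M\ep L^\vp)v$. Since $\ep/M=\La h^3$, errors of size $O(h^3)$ in $L^\vp$ are negligible. This covers the localization error, which is $O(h^4)$. On the supports of $\chi_0$ and $\chi_2$ the weight is constant in $r$, and $\mathcal D\ge0$ by \eqref{coerc}. It remains to treat $v_1=\chi\chi_1v$. Norms now include integration in $\vt$, and we normalize $\Phi^\sharp=1$.

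We first show that the weight determines the momentum. On the support of $\chi_1$, the factor $B_\psi$ acts trivially, and the increments of $\La\vp$ in $n$ are $O(h)$. Hence, with $\mathcal R=\vp_\vt+hK$,
\[
\La^{-1}\pa_\vt v_1=-(\mathcal R+iE)v_1+O(\La^{-1}).
\]
Here $E$ is Hermitian and tridiagonal, with bounded entries whose increments are $O(h^2)$, and we used $h\le\La^{-1}$. In particular $[\mathcal R,E]=O(h)$ on this support. Integrating $\La^{-1}\pa_\vt\langle\mathcal Rv_1,v_1\rangle$ over $I$ gives
\[
2\|\mathcal Rv_1\|^2\le C\La^{-1}\big(1+\|\mathcal Rv_1\|\big).
\]
Since $hK=rh^{-1}\sgn(n)\sin y+O(h)$, it follows that
\begin{equation}\label{mom}
\big\|\big(\sgn(n)\sin y+h\vp_\vt/r\big)v_1\big\|=o(h),\qquad\|\sin y\,v_1\|=O(h),\qquad\|\sin^2y\,v_1\|=o(h).
\end{equation}

Next put $\varsigma=\ep h\sgn(n)\vp_r$. By \eqref{fine}, on the support of $\chi_1$,
\[
L^\vp=\Op\big(ic_\psi(y+i\varsigma)-iX^{-1}c_\psi/\zeta+\mu X^p\zeta^p\big)+O(h^3).
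\]
Reordering the factors that depend on $n$ and on $y$ costs $O(h^3)$. By \eqref{cpsi}, the real part of this symbol is
\[
\tfrac12\sin2\psi\,(\sin^2y-\varsigma^2)+\varsigma\cos2\psi\sin y+X^{-1}\sin\psi+\mu X^p\cos p\psi,
\]
up to $O(h^3)$ and bounded multiples of $\ep\sin^4y$, $\ep h\sin^3y$ and $h^2\sin^2y$. By \eqref{mom}, these remainders contribute $o(\ep h^2)$, and $\sgn(n)\sin y$ may be replaced by $-h\vp_\vt/r$. This gives \eqref{polar}.
\end{proof}

\subsection{Construction of weights}
We build weights that grow steeply away from a curve $\beta=g(\sigma,\xi)$, on which they equal a function $\phi(\sigma,\xi)$. On the curve,
\[
\cH[\vp]=g_\xi\vp_\beta^2-(g_\sigma+\phi_\xi)\vp_\beta+\phi_\sigma+U .
\]
If $g_\xi>0$, the minimum over $\vp_\beta$ is
\[
\cK=\phi_\sigma+U(\xi,g)-\frac{(g_\sigma+\phi_\xi)^2}{4g_\xi}.
\]
Our pairs $(g,\phi)$ will be Lipschitz, with $g_\xi\ge c>0$. For small $\xi$, $g$ will be linear in $\xi$. For large $\xi$, we will have $g=\gamma_0\xi$ with $\phi$ independent of $\xi$.

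\emph{Smoothing.} Since $U\to\infty$ as $\xi\to0$ along the curve, we can make $\phi$ constant near $\xi=0$ without spoiling a positive lower bound for $\cK$. The term $(g_\sigma+\phi_\xi)^2/g_\xi$ is convex in the derivatives. So by Jensen's inequality, such a lower bound also survives mollification, up to an arbitrarily small loss.

\emph{Extension.} Suppose the pair is smooth and $\cK\ge c>0$. Let $\vp^0$ be a weight equal to $\phi$ on the curve. Let $d=(\beta-g)/\ell(\xi)$, where $\ell>0$ is smooth and equals $\xi$ for small and for large $\xi$. Put
\[
\vp=\vp^0+\mathsf Md^2 .
\]
Then $\cH[\vp]$ is a quadratic polynomial in $2\mathsf Md$, whose coefficients are smooth and independent of $\mathsf M$. On the curve, its leading coefficient is positive and its minimum is $\cK$. By continuity, and by \eqref{polar} for small and large $r$, there is $d_0>0$ independent of $\mathsf M$ such that
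\begin{equation}\label{super}
\cH[\vp]\ge0\quad\text{for }|d|\le d_0 .
\end{equation}

Choose $I$ and $\chi$ so that $\chi=1$ where $|d|\le d_0$. Suppose $\|e^{-\psi K}w\|\le e^{A_1\La}$ for $\vt\in I$ at the initial time $\sigma_1$. By \eqref{crude}, this persists up to a constant factor. Take $\mathsf M$ so large that $\vp\ge A_1+1$ for $|d|\ge d_0$. That region then contributes $O(e^{-2\La})$ to $\Phi^\sharp$, and Lemma \ref{energy} gives
\begin{equation}\label{gron}
\Phi(\sigma)+2\La\int_{\sigma_1}^\sigma\mathcal D\le e^{o(\La)}\big(\Phi(\sigma_1)+e^{-\La}\big).
\end{equation}

\emph{Two inequalities.} Let $(a,b)$ solve \eqref{bvp} with $\ep=\ep_0$. Put
\[
\mathcal A(\sigma)=\int_0^\sigma(\dot a\dot b+U(a,b)),\qquad \Gamma=\mathcal A-a\dot b,
\]
so that $\dot\Gamma=U(a,b)-a\ddot b$. Let $\gamma=\sqrt3$ in case (I), and let $\gamma$ be a large constant in case (II). For $0<\sigma<T$ we claim that
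\begin{align}
U(\xi,b)-\ddot b\,\xi&>\dot\Gamma&&\text{for }\xi\ge b/\gamma,\ \xi\ne a,\label{in1}\\
U(\xi,\gamma\xi)-\ddot b\,(2\xi-b/\gamma)&>\dot\Gamma&&\text{for }0<\xi\le b/\gamma .\label{in2}
\end{align}
The first follows from strict convexity in $\xi$, since $\ddot b=U_\xi(a,b)$. In case (II), the second follows from $U(\xi,\gamma\xi)\ge\gamma^2/b$. In case (I), it holds at $\xi_1=b/\gamma$ by \eqref{in1}. Moreover $\ddot b\ge U_\xi(\xi_1,b)=1-\frac{\sqrt3}{8}\xi_1^{-2}$. So for $\xi\le\xi_1$, the derivative of the left side of \eqref{in2} is
\[
1-\tfrac{\sqrt3}4\xi^{-2}-2\ddot b\le-1,
\]
which proves \eqref{in2}. The left sides tend to $+\infty$ as $\xi\to\infty$ and as $\xi\to0$ respectively. For $p=1$, this uses $\ddot b<1$.

\emph{The curves.} Let $\chi_*$ be a smooth nonincreasing cutoff, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $\gamma_0$ be small and $R\gg1/\gamma_0$. Given functions $\tilde b>0$, $q$ and $\tilde\Gamma$ of $\sigma$, put $\tilde\xi=\tilde b/(\gamma-\gamma_0)$ and
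\begin{equation}\label{curve}
\begin{gathered}
g=\gamma_0\xi+\min\{(\gamma-\gamma_0)\xi,\ \tilde b\,\chi_*(\xi/R)\},\qquad \phi=-\tilde\Gamma-q\,\Xi,\\
\Xi=2\xi-\tilde\xi\ \ (\xi\le\tilde\xi),\qquad \Xi=\int_0^\xi\chi_*(\xi'/R)\,d\xi'\ \ (\xi\ge\tilde\xi).
\end{gathered}
\end{equation}
Then $g_\xi\ge\gamma_0/2$. If $q$ is bounded and $q-\dot{\tilde b}=O(\gamma_0)$, a direct computation gives
\begin{equation}\label{Kform}
\cK=U(\xi,g)-\dot q\,\Xi-\dot{\tilde\Gamma}+O(\gamma_0).
\end{equation}
For $\xi<\tilde\xi$, the term $q\,\dot{\tilde\xi}$ in $\phi_\sigma$ cancels $\phi_\xi^2/(4g_\xi)=q^2/\gamma$ up to $O(\gamma_0)$.

\subsection{The upper bound in Proposition \ref{trans}}
Write $F=F_{\ep_0}(T)$. Fix $\sigma_0>0$, and take $A'$ from Lemma \ref{enter} with $A=F+1$. We bound $W$ on an interval of length $T+4\sigma_0$. By that lemma, applied on the first and last subintervals of length $\sigma_0$, it suffices to bound
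\[
\one_{K\le A'/h}\,W\,\one_{K\ge-A'/h}
\]
on the remaining interval, which we label $[-\sigma_0,T+\sigma_0]$. So we may assume that initially $\|e^{-\psi K}w\|\le e^{A'\vt\La}$.

Let $\eta>0$. On $[0,T]$ use \eqref{curve} with $\tilde b=b+b_0$, $q=\dot b$ and $\tilde\Gamma=\Gamma$, where $b_0>0$. If $\gamma_0$, $1/R$ and $b_0$ are small enough, then $\cK\ge-\eta$. On compact subsets of $(0,T)$, this follows from \eqref{in1}, \eqref{in2} and \eqref{Kform}. Near the ends, $\ddot b>0$, $\Xi\le\xi$ and $U\ge\xi^p$ give
\[
\cK\ge\inf_{\xi>0}(\xi^p-\ddot b\,\xi)-\dot\Gamma-O(\gamma_0).
\]
The first two terms cancel in the limits $\sigma\to0$ and $\sigma\to T$.

On $[-\sigma_0,0]$ take $\phi=0$, and multiply the minimum in the formula for $g$ at $\sigma=0$ by a smooth factor that increases from $0$ to $1$ and vanishes near $-\sigma_0$. There $\cK\ge-Cb_0^2/(\sigma_0^2\gamma_0)\ge-\eta$ for small $b_0$. On $[T,T+\sigma_0]$ do the reverse, with $\phi=-F$. Finally add $2\eta\sigma$ to $\phi$, so that $\cK\ge\eta$, and smooth the pair.

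At both ends the curve is now the ray $\beta=\gamma_0\xi$, and we take $\vp^0$ constant there. For large $\mathsf M$, initially $\Phi\le e^{2\La(A'\gamma_0+C\eta)}$. By \eqref{gron}, at the final time there is $\vt\le2\gamma_0$ with
\[
\|e^{-\psi K}w\|\le e^{-\La(F-A'\gamma_0-C\eta)} .
\]
Hence $\|\one_{K\le A'/h}w\|\le e^{-\La(F-3A'\gamma_0-C\eta)}$. Let $\gamma_0,\eta\to0$. Since $\sigma_0$ and $T$ are arbitrary and $F_{\ep_0}$ is continuous, the upper bound follows.

\subsection{The lower bound in Proposition \ref{trans}}
We work on $[\sigma_0,T-\sigma_0]$ with $\sigma_0$ small.

\emph{Step 1: a weight that is exact on the orbit.} Use \eqref{curve} with
\[
\tilde b=b-\gamma_0a,\qquad q=\dot b+\gamma_0\dot a,\qquad \tilde\Gamma=\mathcal A-qa .
\]
For $\tilde\xi\le\xi\le R$, the curve is $\beta=b+\gamma_0(\xi-a)$, and $\phi$ is the restriction of
\[
\vp^{\rm aff}=-\mathcal A-\dot b\,(\xi-a)-\dot a\,(\beta-b).
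\]
Near the orbit take $\vp^0=\vp^{\rm aff}$ and $\ell=1$. There, by \eqref{bvp},
\[
\cH[\vp]=U(\xi,\beta)-U(a,b)-\nabla U(a,b)\cdot(\xi-a,\beta-b)+4\gamma_0\mathsf M^2d^2 .
\]
For small $\gamma_0$, this is at least $c(\xi-a)^2+(4\gamma_0\mathsf M^2-C)d^2$ on a neighborhood of the orbit that is independent of $\gamma_0$. Away from the orbit, $\cK\ge c>0$ by \eqref{in1}, \eqref{in2} and \eqref{Kform}. We smooth the pair only away from the orbit. Then \eqref{super} holds for large $\mathsf M$, and so does \eqref{gron}.

\emph{Step 2: the initial datum.} Let $z=\xi+i\ep_0\beta$ and $z_0=a(\sigma_0)+i\ep_0b(\sigma_0)$. Put
\[
u=\vp^{\rm aff}(\sigma_0,\cdot)+k\Re\Big(\log\frac z{z_0}-\frac z{z_0}+1\Big).
\]
We fix $k$ large, independently of $\sigma_0$, so that $u\le C-cr$ for $0\le\vt\le\max I$.

On the curve, the last term of $u$ is at most $-c(\xi-a)^2/(1+\xi)$, and it tends to $-\infty$ as $\xi\to0$. On the other hand, before smoothing, $\phi-\vp^{\rm aff}$ vanishes for $\tilde\xi\le\xi\le R$. Everywhere on the curve it is $o(1)(1+\xi)$ as $\sigma_0,\gamma_0\to0$. Hence $u\le\vp(\sigma_0,\cdot)$ for large $\mathsf M$, with equality at $z_0$.

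Let $e_\lambda(n)=(-1)^ne^{-\lambda(n-1)}\one_{n\ge1}$. By \eqref{mob},
\[
e^{-\psi K}e_\lambda=e^{i\psi/2}(1+O(\lambda))\,e_{\lambda'},\qquad \tanh\tfrac{\lambda'}2=e^{i\psi}\tanh\tfrac\lambda2,
\]
so that $\lambda'=e^{i\psi}\lambda+O(\lambda^3)$. Let $w(\sigma_0)$ be a multiple of $\pa_\lambda^je_\lambda$, with $j=\lfloor k\La\rfloor$, at the point
\[
\lambda_0=h\big(\ep k/z_0+\ep\dot b(\sigma_0)-i\dot a(\sigma_0)\big).
\]
Apply Cauchy's formula entrywise on the circle $|\lambda-\lambda_0|=j/(Mr)$. On it $\lambda=O(h)$, and $\lambda'(n-1)=\lambda Mre^{i\psi}+O(h(1+r))$. By Stirling's formula, the resulting relative error is $O(h\sqrt j)=o(1)$ on compact sets of $r$. So, after normalization,
\[
|(e^{-\psi K}w)_n|=M^{-1/2}e^{\La(u+o(1))}\qquad(n>0)
\]
on compact sets of $r$ in $(0,\infty)$. For large $r$, the same formula gives the upper bound with $o(1)(1+r)$ in place of $o(1)$. For $r\le r_0$, use the circle belonging to $r_0$; the resulting exponent tends to $-\infty$ as $r_0\to0$.

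Consequently $\Phi(\sigma_0)=e^{o(\La)}$, and already a fixed neighborhood of $z_0$ contributes $e^{o(\La)}$. Moreover, at time $\sigma_0$,
\begin{equation}\label{init}
\|e^{-\psi K}w\|\le e^{C\La}\quad(0\le\vt\le\max I),\qquad \|w\|\le e^{\La(C\sigma_0+o(1))},
\end{equation}
with $C$ independent of $\sigma_0$.

\emph{Step 3: the solution follows the orbit.} Let $V\ge0$ be smooth, equal to $(\xi-a)^2+(\beta-b)^2$ near the orbit, and positive off it. Let $V$ equal a constant $V_0\le\frac12$ outside a small neighborhood of the orbit. Let $\Phi_V$ be the energy with weight $\vp+V$. Its term $\mathcal D$ is $e^{-2\La V_0}$ times that of $\vp$. Put
\[
f=-\frac1{2\La}\log\Phi_V,\qquad\text{so that}\quad f(\sigma_0)=o(1).
\]
The function $\cH[\vp+V]$ vanishes to second order on the orbit, so $|\cH[\vp+V]|\le CV$ on the support of $\chi_1$. Let $\langle V\rangle$ be the mean of $V$ with respect to the density that defines $\Phi_V$. By Jensen's inequality and \eqref{gron},
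\[
\langle V\rangle\le\frac1{2\La}\log\frac\Phi{\Phi_V}\le f+o(1).
\]
As long as $f\le V_0/2$, Lemma \ref{energy} therefore gives
\[
\dot f\le Cf+o(1)+e^{-\La V_0}(\mathcal D+1).
\]
By \eqref{gron} and Gronwall's inequality, $f=o(1)$ up to time $T-\sigma_0$.

Since $\Phi\le e^{o(\La)}$, the energy $\Phi_V$ concentrates at the orbit. So at time $T-\sigma_0$ there is an angle $\vt\le C\sigma_0$ with
\[
\|e^{-\psi K}w\|\ge e^{-\La(\mathcal A(T-\sigma_0)+o(1))}.
\]
The function $\psi\mapsto\log\|e^{-\psi K}w\|$ is convex. By \eqref{init} and \eqref{crude}, it is at most $C\La$ at $\vt=1$. Hence $\|w(T-\sigma_0)\|\ge e^{-\La(F_{\ep_0}(T)+C\sigma_0+o(1))}$.

We have shown that $\liminf\La^{-1}\log\|W\|\ge-F_{\ep_0}(T)-C\sigma_0$ on an interval of length $T-2\sigma_0$. The constant is locally uniform in $T$. Replace $T$ by $T+2\sigma_0$ and let $\sigma_0\to0$. This completes the proof of Proposition \ref{trans}. \qed

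\section{Critical and sub-critical QG equation}
Let $1\le p\le2$, and define $\mathcal G$ and $t_*$ as in Theorem \ref{sub}. Consider a sequence with $\nu\to0$ and $\mathcal G\to\infty$. Passing to a subsequence, we may assume that $t/t_*$ has a limit in $[0,\infty]$. For each fixed $\al$ we obtain the following.
\begin{itemize}
\item If $t/t_*\to0$, apply Proposition \ref{trans}(II) with $M=\tau^{2/3}\sim(\al t)^{2/3}$ and $\ep=\nu M^{p+1}/\al$. This gives
\[
-\log\|W_\al\|\sim\kappa_s\al^{2p/3}\nu t^{1+2p/3}.
\]
\item If $t/t_*\to\infty$, Proposition \ref{long} gives
\[
-\log\|W_\al\|\sim(p+1)\sin\Big(\frac\pi{2(p+1)}\Big)\nu^{\frac1{p+1}}\int_0^t\Big(\frac{\al e^{-\nu t'}}p\Big)^{\frac p{p+1}}dt' .
\]
\item If $t/t_*\to T_0\in(0,\infty)$, Proposition \ref{long} gives $-\log\|W_\al\|\le C\mathcal G$. If in addition $p=1$, apply Proposition \ref{trans}(I) with $M=(\al/\nu)^{1/2}$. Since $\|W\|$ is monotone in time and $F$ is continuous, this gives
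\[
-\log\|W_\al\|\sim(\al/\nu)^{1/4}F(\al^{1/4}T_0).
\]
\end{itemize}
The function $F$ is nondecreasing by Proposition \ref{trans}, because $W$ is a contraction. So all three asymptotic expressions increase with $\al$. By Proposition \ref{unif}, $\|W_\al\|\le Ce^{-c\al^{1/16}\mathcal G}$ for all $\al$. Hence only finitely many $\al$ matter, and $-\log\|\cS(t)\|$ has the asymptotics of the mode $\al=1/\delta$.

\begin{proof}[Proof of Theorem \ref{cri}]
Comparing Propositions \ref{long} and \ref{trans}(I) at fixed $T$ gives $|F(T)-\sqrt2\,T|\le C$. The behavior as $T\to0$ is in Lemma \ref{ode}. Thus $\cF_\nu(t)\approx\mathcal G$. For $p=1$ and $\al=1/\delta$, each of the three expressions above is asymptotic to $\cF_\nu(t)$. It follows that there are $\nu_0$ and $C_0$ such that
\[
\big|\log\|\cS(t)\|+\cF_\nu(t)\big|\le\eta\,\cF_\nu(t)\qquad\text{whenever }\nu<\nu_0\text{ and }\cF_\nu(t)\ge C_0 .
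\]
If $\cF_\nu(t)\le C_0$, the upper bound holds because $W$ is a contraction. The lower bound follows by comparison with the later time at which $\cF_\nu=C_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sub}]
The two asymptotic formulas are the first two cases above, with $\al=1/\delta$. The upper bound in \eqref{order} follows from Proposition \ref{unif}. The three cases together give the lower bound when $\mathcal G$ is large, and monotonicity of $\|W\|$ extends it to bounded $\mathcal G$.
\end{proof}

\end{document}
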